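# Coherence for duoidal, skew duoidal and $n$-monoidal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-monoidal category has $n$ tensor products, each with its own unit, related by non-invertible interchange maps. Not every formal diagram in such a category commutes. Determining which ones do has been open already for duoidal categories ($n=2$). We solve this problem for all $n$, allowing each product independently to be monoidal, symmetric or skew. We give an explicit recursion for every hom-set of the free category. It follows that these sets are finite and that commutativity is decidable. We also deduce a coherence theorem in Mac Lane's form, and prove that the operad of duoidal categories is an $E_2$-operad.

## 1. Introduction

If two monoidal structures interchange up to isomorphism, the Eckmann–Hilton argument collapses them to one braided structure [JS]. With non-invertible interchange one obtains duoidal categories and, on iterating, the $n$-monoidal categories of Aguiar and Mahajan [AM]. Lack and Street [LS1] introduced skew duoidal categories, where the associativity and unit constraints are also non-invertible. They showed that a special class of these reduces to opmonoidal monads. Here we determine exactly which maps and equations the axioms force in general.

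**Previous results.**

- For $n=1$, coherence is due to Mac Lane [ML], and in the skew case to Lack and Street [LS2]; see also [BL, UVZ].
- When all products are strict and share one strict unit, Balteanu, Fiedorowicz, Schwänzl and Vogt [BFSV] proved that all formal diagrams commute and that the operad is $E_n$.
- For $n=2$, Došen and Petrić [DP] proved coherence without units. They also proved a restricted theorem with distinct units, assuming that the maps $\delta$ and $\mu$ below are invertible; see also [PT]. They left $n>2$ open.
- For general duoidal categories, the assertion that all formal diagrams commute has appeared in the literature, but Román [R, §3.1] showed that it is false.
- Čukić and Petrić [CP] delooped $n$-monoidal categories by a method designed to avoid the missing coherence theorem. The problem is among the open questions of Johnson and Yau [JY, Appendix A.2]. I know of no previous coherence theorem for skew duoidal categories.

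**New results.**

**Theorem A.** *Let $F$ be the free $n$-monoidal category on a set, each product being skew, monoidal or symmetric.*

1. *Every hom-set of $F$ is finite, and is given by the recursion in Theorems 1 and 2 below.*
2. *There is an algorithm that lists each hom-set without repetition and decides whether a formal diagram commutes.*
3. *For any subset of the products, the free category with just those products embeds fully faithfully in $F$.*

Call a term *linear* if no variable occurs in it twice. Call it *source-regular* if no unit $I_k$ occurs inside a subterm $C\otimes_iD$ with $i>k$. Call it *target-regular* if no $I_k$ occurs inside a subterm $C\otimes_iD$ with $i<k$.

**Theorem B.** *Suppose all products are monoidal. If $A$ is linear and source-regular and $B$ is target-regular, there is at most one arrow $A\to B$ in $F$.*

**Theorem C.** *The operad of duoidal categories is an $E_2$-operad. More precisely, its map to the operad of [BFSV], which identifies the two units, is a homotopy equivalence in every arity.*

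The recursion is an analogue of Whitman's solution of the word problem for free lattices [W] and of its categorical versions [J, CS]. The proof uses the gluing method of categorical logic, due to Freyd, and Day convolution [D]. The main new device is Lemma 3, which constructs the higher tensor products on a glued category by a universal property.

No complexity bound is claimed for the algorithm. Theorem C is proved only for two non-skew products.

## 2. The structure of the free category

### 2.1 Definitions

A *skew monoidal* structure consists of $\otimes$, $I$ and natural maps $\alpha:(A\otimes B)\otimes C\to A\otimes(B\otimes C)$, $\lambda:I\otimes A\to A$ and $\rho:A\to A\otimes I$, satisfying

- (S1) $\alpha\alpha=(1\otimes\alpha)\alpha(\alpha\otimes1)$;
- (S2) $(1\otimes\lambda)\alpha(\rho\otimes1)=1$;
- (S3) $\lambda\alpha=\lambda\otimes1$;
- (S4) $\alpha\rho=1\otimes\rho$;
- (S5) $\lambda_I\rho_I=1$.

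It is *monoidal* if these maps are invertible, and *symmetric* if it is also equipped with a symmetry $\sigma$. These maps, together with their inverses in the non-skew cases, are the *constraints*.

Declare each index $1,\dots,n$ to be skew, monoidal (with no symmetry) or symmetric. An *$n$-monoidal category* has a structure $(\otimes_i,I_i)$ of the declared kind for each $i$. For $i<j$ it has natural *interchange maps*
$$\zeta:(A\otimes_jB)\otimes_i(C\otimes_jD)\to(A\otimes_iC)\otimes_j(B\otimes_iD),$$
$$\delta:I_i\to I_i\otimes_jI_i,\qquad \mu:I_j\otimes_iI_j\to I_j,\qquad \kappa:I_i\to I_j .$$

To state the axioms, call $\otimes_i$ and $I_i$ the *operations of index $i$*. A *word* $T$ is an expression built from operations and distinct letters, and $T(A_s)$ is its value on a family $(A_s)$. The *structure maps* are the constraints and the interchange maps. Each is a transformation $\varphi:T\to T'$ between words in the same letters. The *level* of a word or structure map is the largest index involved.

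For $T$ of level $<j$, iterating the interchange maps gives
$$\zeta_T:T(A_s\otimes_jB_s)\to T(A_s)\otimes_jT(B_s),\qquad m_T:T(I_j,\dots,I_j)\to I_j .$$
For each $j$, writing $\otimes=\otimes_j$, the axioms are as follows.

**(X1)** For each structure map $\varphi:T\to T'$ of level $<j$,
$$\zeta_{T'}\varphi=(\varphi\otimes\varphi)\zeta_T,\qquad m_{T'}\varphi=m_T.$$

**(X2)** For each operation $T$ of index $<j$, the constraints of index $j$ satisfy
$$\alpha(\zeta_T\otimes1)\zeta_T=(1\otimes\zeta_T)\zeta_T\,T(\alpha),\qquad \lambda(m_T\otimes1)\zeta_T=T(\lambda),\qquad (1\otimes m_T)\zeta_T\,T(\rho)=\rho,$$
and $\sigma\zeta_T=\zeta_T\,T(\sigma)$ if $j$ is symmetric.

These say that $(\otimes_j,I_j)$ is a structure of the declared kind in the 2-category of $(j-1)$-monoidal categories and lax functors. With all indices monoidal, this is the definition of [AM]. With two skew indices, it is that of [LS1].

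We use two standard consequences.

- The unit $I_j$ is a monoid in that 2-category, commutative if $j$ is symmetric. So $m_T$ extends to words of level $j$, with $m_{\otimes}=\lambda$ and $m_{I_j}=1$. The equation $m_{T'}\varphi=m_T$ then holds at level $j$ too.
- If $j$ is symmetric, $\zeta_T$ also extends to level $j$, with $\zeta_\otimes$ the middle-four isomorphism and $\zeta_{I_j}=\rho$. Both (X1) and (X2) then hold at level $j$, by (X2) and Mac Lane's theorem.

### 2.2 Arrows into a unit or a variable

Let $F$ be the free $n$-monoidal category on a small category $\mathcal X$, whose objects we call *variables*. The objects of $F$ are terms, and its arrows are formal composites modulo the axioms. Every functor from $\mathcal X$ to an $n$-monoidal category extends uniquely to a *strict* functor on $F$, one preserving all the structure exactly.

A *$k$-discard* of $A$ is an arrow $A\to I_k$. Given $k$-discards $d_s$ of $A_s$ and a word $T$ of level $\le k$, put $T[d_s]=m_T\,T(d_s)$. For structure maps $\varphi:T\to T'$ of level $\le k$ we have
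$$T'[d_s]\,\varphi=T[d_s].\tag{2.1}$$

The *projections* of $A\otimes_kB$ are the following indexed family of arrows:

- $\pi_d=\lambda(d\otimes_k1):A\otimes_kB\to B$, one for each $k$-discard $d$ of $A$;
- unless $k$ is skew, also $\pi^d=\rho^{-1}(1\otimes_kd):A\otimes_kB\to A$, one for each $k$-discard $d$ of $B$.

**Theorem 1.** *Let $E=I_j$, or let $E$ be a variable and put $j=0$.*

*(a) For a variable $x$, the set $F(x,E)$ is $\mathcal X(x,E)$ if $j=0$, and is empty otherwise.*

*(b) For an operation $T$ of index $\le j$, the map $(d_s)\mapsto T[d_s]$ is a bijection $\prod_sF(A_s,E)\to F(T(A_s),E)$.*

*(c) For $k>j$, the set $F(I_k,E)$ is empty, and composition gives a bijection*
$$\coprod_{\text{projections }\pi:A\otimes_kB\to C}F(C,E)\;\longrightarrow\;F(A\otimes_kB,E).$$

### 2.3 Arrows into a tensor product

Fix $j$ and write $\otimes=\otimes_j$, $I=I_j$. A *module* is a functor $S:F\times F\to\mathbf{Set}$. An element $u\in S(P,Q)$ has *type* $(P,Q)$, and the action is written $(f,g)u$. We shall present the module
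$$H(A)=F(A,-\otimes-).$$
Its *boundary elements* are $r_A=\rho$, of type $(A,I)$, and $l_A=\lambda^{-1}$, of type $(I,A)$. **When $j$ is skew, every mention of $l$ is to be omitted.**

For elements $u$ of type $(P,Q)$ and $u_s$ of type $(P_s,Q_s)$, we use the following symbols.

| Symbol | Arrow it denotes | Type |
|---|---|---|
| $\pi^*u$ | $u\pi$ | $(P,Q)$ |
| $T[u_s]$ | $\zeta_T\,T(u_s)$ | $(T(P_s),T(Q_s))$ |
| $u\triangleleft B$ | $\alpha(u\otimes1_B)$ | $(P,Q\otimes B)$ |
| $A\triangleright u$ | $\alpha^{-1}(1_A\otimes u)$ | $(A\otimes P,Q)$ |

Every presentation below includes the relations saying that its symbols are natural in $u$ or in the $u_s$. For example, $((f,g)u)\triangleleft B=(f,g\otimes1)(u\triangleleft B)$.

**Theorem 2.** *The modules $H(A)$ have the following presentations.*

*(a) If $A$ is a variable, or $A=I_k$ with $k>j$, then $H(A)$ is free on its boundary elements.*

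*(b) If $A=A_1\otimes_kA_2$ with $k>j$, the generators are $r_A$, $l_A$, and $\pi^*u$ for each projection $\pi:A\to C$ and $u\in H(C)$. The relations are*
$$\pi^*r_C=(\pi,1)r_A,\qquad \pi^*l_C=(1,\pi)l_A .$$

*(c) Let $T$ be an operation of index $<j$, or of index $j$ if $j$ is symmetric. Then $H(T(A_s))$ is generated by the $T[u_s]$ for $u_s\in H(A_s)$, subject only to naturality.*

*(d) If $j$ is monoidal, $H(I)$ is free on the single element $l_I=r_I$. The module $H(A\otimes B)$ is generated by $u\triangleleft B$ for $u\in H(A)$ and $A\triangleright v$ for $v\in H(B)$, with the relation*
$$(1,\lambda)(r_A\triangleleft B)=(\rho^{-1},1)(A\triangleright l_B).$$

*(e) If $j$ is skew, $H(I)$ is free on $r_I$. The module $H(A\otimes B)$ is the disjoint union of two modules. One is presented as in (b), with $k=j$. The other is generated by the $u\triangleleft B$ for $u\in H(A)$, subject only to naturality.*

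Theorems 1 and 2 are proved in §§3–5.

### 2.4 Deduction of Theorem A

Let $\mathcal X$ be a set. Theorem 1 gives an explicit finite list of the arrows from any term to a unit or a variable. In particular, each product has finitely many projections.

The rules of Theorem 2 therefore compute a finite presentation of each $H(A)$, together with expressions for its boundary elements. For a binary operation in (c), the generators are pairs of generators, and the relations pair a relation of either factor with a generator of the other.

Such a presentation has generators $c$ of types $(P_c,Q_c)$, and relations of the form $(f,g)c=(f',g')c'$. Evaluating at $(B_1,B_2)$ gives
$$F(A,B_1\otimes B_2)=\Big(\coprod_cF(P_c,B_1)\times F(Q_c,B_2)\Big)\Big/\sim.\tag{2.2}$$
Here a relation of type $(P,Q)$ identifies $(h_1f,h_2g)$ in summand $c$ with $(h_1f',h_2g')$ in summand $c'$, for all $h_1:P\to B_1$ and $h_2:Q\to B_2$. Induction on the target proves finiteness.

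Suppose that, for a target $B$ and every source, we can list the arrows without repetition. Then we can identify any formal arrow with target $B$: enumerate equational derivations until one equates it with a member of the list. If this can be done for $B_1$ and $B_2$, the quotient (2.2) is computable, which supplies the lists for $B_1\otimes B_2$. This proves part 2.

Finally, if $A$ and $B$ use only a subset of the indices, the recursion uses only terms and structure maps with those indices. It is then identical to the recursion in the smaller free category. This proves part 3. ∎

**Examples.** If $k<i$, there are exactly two arrows $I_k\otimes_iI_k\to I_k$ for monoidal $i$, by Theorem 1. If $k>i$, there are exactly two arrows $I_k\to I_k\otimes_iI_k$, by Theorem 2(a). So each pattern excluded in Theorem B can destroy uniqueness.

For a subtler example, write $(\diamond,I)$ and $(\star,J)$ for the structures of index 1 and 2 in a duoidal category. There are exactly two arrows $x\diamond(I\star I)\to x$. They become equal after composition with $x\to x\diamond J$, because there is only one arrow $I\star I\to J$. They stay distinct after composition with $x\to J\diamond x$, because only the generator $l_x\triangleleft(I\star I)$ contributes to (2.2), and no relation applies.

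## 3. The extension lemma

Let $U:G\to F$ be a functor. A *lift* of a family $(f_a:A\to UY_a)$ is an object $Y$ over $A$, with arrows $p_a:Y\to Y_a$ over $f_a$, having the following property. For every object $X$ of $G$ and every $g:UX\to A$, composition with the $p_a$ is a bijection from arrows $X\to Y$ over $g$ to families of arrows $X\to Y_a$ over $f_ag$. The family may be empty. Lifts compose: if each $Y_a$ is itself a lift, then $Y$ is the lift of the composite family.

**Lemma 3.** *Let $0\le j\le n$, and assume Theorem 1(b) for the targets $I_k$ with $k>j$. Let $G$ be $j$-monoidal, and let $U:G\to F$ strictly preserve this structure and admit lifts of all small families. Then $G$ extends to an $n$-monoidal category, with $U$ strict, such that for $k>j$:*

- *$I_k$ is the lift of the empty family;*
- *$Y\otimes_kY'$ is the lift of the projections of $UY\otimes_kUY'$;*
- *the lifted projections are $p_d=\lambda(d\otimes_k1)$ and $p^d=\rho^{-1}(1\otimes_kd)$.*

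*Proof.* We add the indices $k=j+1,\dots,n$ in turn. Write $\otimes=\otimes_k$, and define $I_k$ and $Y\otimes Y'$ as stated. Every $k$-discard of $UY$ lifts uniquely to an arrow $Y\to I_k$, which we give the same name. We write formulas for $p_d$ only; when $k$ is not skew, their mirror images for $p^d$ are also imposed. Define $f\otimes g$ by
$$p_d(f\otimes g)=g\,p_{df}.$$
The corresponding equation holds in $F$, so this defines a unique arrow, and $\otimes$ is a functor.

*Constraints.* Let $R$ be a word in $\otimes$ and $I_k$ alone. If $k$ is not skew, call every letter of $R$ *accessible*. If $k$ is skew, call a letter accessible when it is the rightmost leaf of $R$, counting units as leaves.

Since lifts compose, $R(Y_t)$ is the lift of the family of all composite projections to its letters. By hypothesis, a discard of a subword is the same thing as a family of discards of its letters. So these composite projections $p^R_{t,d}:R(Y_t)\to Y_t$ are indexed by an accessible letter $t$ and a family $d=(d_{t'})_{t'\ne t}$ of discards.

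For a constraint $\varphi:R\to R'$, every letter accessible in $R'$ is accessible in $R$. The equation
$$p^{R'}_{t,d}\,\varphi=p^R_{t,d}\tag{3.1}$$
holds for the underlying arrows of $F$. In the non-skew cases this follows from naturality and Mac Lane's theorem. In the skew case it is immediate for $\lambda$, vacuous for $\rho$, and follows from (S3) for $\alpha$.

Define $\varphi$ in $G$ by (3.1). It is natural, as one sees by composing with projections. Equation (3.1) then holds for all composites and tensor products of constraints; for a constraint inside a discarded subword, use (2.1). Hence two such arrows between the same words agree in $G$ if they agree in $F$. This gives all the axioms for the structure of index $k$, including invertibility where required. Also $\lambda=p_1$, so $p_d=\lambda(d\otimes1)$.

*Interchange.* Let $T$ be an operation of index $<k$. The arrow $m_T$ lifts uniquely. Every discard of $T(UY_s)$ is uniquely of the form $T[d_s]$, so we may define $\zeta_T$ by
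$$p_{T[d_s]}\,\zeta_T=T(p_{d_s}).\tag{3.2}$$
This holds in $F$ by the unit equations in (X2). The resulting map is natural, and (3.2) follows by induction for every word $T$ of level $<k$.

The second equation of (X1) is automatic, since its target is $I_k$. Compose the first with $p_{T'[d_s]}$. By (2.1) and (3.2), its two sides become $T'(p_{d_s})\varphi$ and $\varphi\,T(p_{d_s})$. These agree because $\varphi$ is natural in $G$.

Each equation of (X2) belongs to a constraint $R\to R'$. Compose it with $p^{R'}_{t,d}$, writing $d_{t'}=T[d_{st'}]$ and $d_s=(d_{st'})_{t'\ne t}$. By (3.1) and (3.2), both sides become $T(p^R_{t,d_s})$. ∎

## 4. Proof of Theorem 1

We use descending induction on $j$, so that Lemma 3 is available.

Let $G$ have as objects the triples $(A,Z,e)$, with $Z$ a set and $e:Z\to F(A,E)$. An arrow $(A,Z,e)\to(A',Z',e)$ consists of $f:A\to A'$ and a function $f^*:Z'\to Z$ with $e(f^*z)=e(z)f$. The forgetful functor $U:G\to F$ has lifts, given by disjoint unions of the sets $Z$.

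For an operation $T$ of index $\le j$, put
$$T(A_s,Z_s,e)=\Big(T(A_s),\ \prod_sZ_s,\ (z_s)\mapsto T[ez_s]\Big).$$
The same formula then describes every word of level $\le j$. By (2.1), each structure map $\varphi$ of level $\le j$ lifts to $G$, with $\varphi^*$ the identity of $\prod_sZ_s$. This makes $G$ a $j$-monoidal category, and Lemma 3 makes it $n$-monoidal.

Send each variable $x$ to the object over $x$ with the set specified in (a). Freeness gives a strict functor $\Phi:F\to G$ with $U\Phi=1$. Write $\Phi A=(A,Z(A),e)$. The sets $Z(A)$ satisfy the recursion (a)–(c), so it suffices to prove that $e$ is bijective.

There is an element $z_0\in Z(E)$ with $e(z_0)=1_E$. The map $f\mapsto f^*z_0$ is a section of $e$. We show by induction on $A$ that this section is onto.

For variables this is clear. In case (b), $Z(E)$ is a singleton, so $(f_s^*z_0)_s=(T[f_s])^*z_0$. In case (c), the last clause of Lemma 3 shows that $\Phi$ sends projections to the lifted projections. Every element is therefore of the form $\pi^*f^*z_0=(f\pi)^*z_0$. ∎

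## 5. Proof of Theorem 2

### 5.1 The glued category

An object $Y$ of $G$ now consists of:

- a term $A=UY$;
- a module $S$, with elements $r\in S(A,I)$ and $l\in S(I,A)$;
- a module map $e:S\to H(A)$ with $e(r)=r_A$ and $e(l)=l_A$.

An arrow $Y\to Y'$ consists of $f:A\to A'$ and a module map $f^*:S'\to S$ such that
$$e(f^*u)=e(u)f,\qquad f^*r=(f,1)r,\qquad f^*l=(1,f)l .$$

Lifts exist. For a family $(f_a:A\to UY_a)$, take the module generated by new elements $r,l$ and a copy of each $S_a$, subject to $r_a=(f_a,1)r$ and $l_a=(1,f_a)l$.

We now construct a $j$-monoidal structure on $G$.

### 5.2 Indices below $j$, and the symmetric case

Let $T$ be an operation as in (c). Give $T(Y_s)$ the module generated by symbols $T[u_s]$, for $u_s\in S_s$, subject to naturality. This is Day convolution. Put
$$e(T[u_s])=\zeta_T\,T(eu_s),\qquad r=(1,m_T)T[r],\qquad l=(m_T,1)T[l],$$
and $T(f_s)^*T[u_s]=T[f_s^*u_s]$. By (X2), $e$ preserves boundary elements. Since left Kan extensions compose, the same description holds for every word in these operations.

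For a structure map $\varphi:T\to T'$ between such words, define
$$\varphi^*\,T'[u_s]=(\varphi,\varphi)\,T[u_s].\tag{5.1}$$
The first equation of (X1) gives compatibility with $e$, and the second gives compatibility with $r$ and $l$. Formula (5.1) is preserved by composition, tensoring and substitution of words. So every axiom among these structure maps holds in $G$ because it holds in $F$.

If $j$ is symmetric, this completes the $j$-monoidal structure.

### 5.3 The index $j$: monoidal case

Let the unit object have the free module on one generator $l=r$. For $Y$ over $A$ and $Y'$ over $B$, define the module of $Y\otimes Y'$ by presentation (d), with $S,S'$ in place of $H(A),H(B)$. Its boundary elements are $l\triangleleft B$ and $A\triangleright r$, and $e$ is given by the table in §2.3. Write
$$w=(1,\lambda)(r\triangleleft B)=(\rho^{-1},1)(A\triangleright l).$$
Both expressions are sent by $e$ to $1_{A\otimes B}$, so $e$ is well defined.

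We give formulas for $\triangleleft$; those for $\triangleright$ are their mirror images. On arrows, put
$$(f\otimes g)^*(u\triangleleft B')=(1,1\otimes g)(f^*u\triangleleft B).\tag{5.2}$$
This sends both expressions for $w$ to $(f,g)w$, and makes $\otimes$ a functor.

Suppress for a moment the constraints of $\otimes$ in $F$, as Mac Lane's theorem permits. Both bracketings of a triple product then have the generators
$$u\triangleleft B\triangleleft C,\qquad A\triangleright v\triangleleft C,\qquad A\triangleright B\triangleright z,$$
with relations $r\triangleleft B\triangleleft C=A\triangleright l\triangleleft C$ and $A\triangleright r\triangleleft C=A\triangleright B\triangleright l$. In $Y\otimes I$ and $I\otimes Y$, the relation just eliminates the generator coming from $I$. This gives natural isomorphisms $\alpha,\lambda,\rho$ in $G$. The pentagon and triangle commute, since their two sides agree on each generator. With the constraints restored,
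$$\alpha^*(u\triangleleft(B\otimes C))=(1,\alpha)((u\triangleleft B)\triangleleft C),\qquad \rho^*(u\triangleleft I)=(1,\rho)u.\tag{5.3}$$

Let $T$ be an operation of index $<j$. Put $m_T^*r=(m_T,m_T)T[r]$. This equals both $(m_T,1)r$ and $(1,m_T)l$, so it defines an arrow of $G$. Next put
$$\zeta_T^*\big(T[u_s]\triangleleft T(B_s)\big)=(1,\zeta_T)\,T[u_s\triangleleft B_s].\tag{5.4}$$
On the first expression for $w$, this gives
$$\zeta_T^*w=\big(1,\lambda(m_T\otimes1)\zeta_T\big)T[r\triangleleft B_s]=(1,T(\lambda))\,T[r\triangleleft B_s]=T[w].\tag{5.5}$$
The mirror computation gives $T[w]$ on the second expression, so $\zeta_T^*$ is well defined. It is compatible with $e$ by (X2) for $\alpha$. It is compatible with the boundary because $\zeta_T^*l=(m_T,\zeta_T)T[l\triangleleft B_s]=(1,\zeta_T)l$, and similarly for $r$. Naturality follows from (5.2). Formula (5.4) extends to all words of level $<j$.

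It remains to check (X1) and (X2). An arrow into the unit is determined by its underlying arrow, which gives the second equation of (X1). We check the others on generators.

- In the first equation of (X1), the two sides send $T'[u_s]\triangleleft T'(B_s)$ to $T[u_s\triangleleft B_s]$ acted on by $(\varphi,\zeta_{T'}\varphi)$ and by $(\varphi,(\varphi\otimes\varphi)\zeta_T)$. These agree by (X1) in $F$.
- In (X2) for $\alpha$, the two sides send $T[u_s]\triangleleft(T(B_s)\otimes T(C_s))$ to $T[(u_s\triangleleft B_s)\triangleleft C_s]$, acted on in the second coordinate by the two sides of that axiom in $F$. Generators from the third factor are treated by the mirror argument. A generator from the middle factor goes under both sides to $(\zeta_T,\zeta_T)T[(A_s\triangleright v_s)\triangleleft C_s]$.
- In (X2) for $\rho$, both sides send $T[u_s]\triangleleft I$ to $(1,\rho)T[u_s]$, by that axiom in $F$. The axiom for $\lambda$ is its mirror image.

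### 5.4 The index $j$: skew case

Let the unit be the lift of the empty family. To form $Y\otimes Y'$, take the lift of the projections $\pi_d$ of $A\otimes B$. Add to its module a disjoint summand generated by the $u\triangleleft B$ for $u\in S$, with $e(u\triangleleft B)=\alpha(eu\otimes1)$.

There are then arrows $p_d:Y\otimes Y'\to Y'$ over $\pi_d$. An arrow $f$ into $Y\otimes Y'$, over a given arrow of $F$, is specified by two independent pieces of data:

- the arrows $p_df$;
- the values $f^*(u\triangleleft B)$, natural in $u$ and compatible with $e$.

For the second piece use (5.2)–(5.4). The formulas (5.3) are compatible with $e$ by (S1) and (S4). For the first piece, and for $\lambda$, put
$$p_d(f\otimes g)=g\,p_{df},\quad p_d\alpha=p_d\otimes1,\quad p_d\rho=d,\quad p_{T[d_s]}\zeta_T=T(p_{d_s}),\quad\lambda=p_1 .$$
These equations hold in $F$. The fourth covers each discard exactly once, by Theorem 1(b). The arrows $m_T$ lift uniquely. Functoriality and naturality follow directly from these formulas.

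Axiom (S3), and (X2) for $\lambda$, follow at once from the definitions. Axiom (S5) and the second equation of (X1) have the unit as target, so they are automatic.

On the generators $u\triangleleft B$, each remaining axiom reduces to the same axiom in $F$. For (X1) and (X2) this is the computation in §5.3. For (S1), (S2) and (S4), formulas (5.2) and (5.3) produce a single generator, acted on in the second coordinate by the two sides of the axiom.

After composing with $p_d$, the two sides of each remaining axiom have the following common value.

| Axiom | Common value |
|---|---|
| (S1) | $\alpha((p_d\otimes1)\otimes1)$ |
| (S2) | $\lambda(d\otimes1)=p_d$ |
| (S4) | $\rho\,p_d$ |
| (X1), with $d=T'[d_s]$ | $\varphi\,T(p_{d_s})$ |
| (X2) for $\alpha$, with $d=T[d_s]$ | $\zeta_T\,T(p_{d_s}\otimes1)$ |
| (X2) for $\rho$ | $d$ |

So $G$ is $j$-monoidal. Put $w=(1,\lambda)(r\triangleleft B)$ as before. Then $e(w)=1$ by (S2), and (5.5) still holds.

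### 5.5 Conclusion

By Theorem 1 and Lemma 3, $G$ is $n$-monoidal in all three cases. Send each variable to the lift of the empty family. Freeness gives a strict functor $\Phi:F\to G$ with $U\Phi=1$. The modules $S(A)$ of the objects $\Phi A$ are built by exactly the rules (a)–(e). It remains to prove that $e:S(A)\to H(A)$ is bijective.

We have an element $w\in S(P\otimes Q)$ of type $(P,Q)$. In the symmetric case, define it by $w=(\rho^{-1},\lambda)\,T[r,l]$ with $T=\otimes$. In all cases,
$$e(w)=1,\qquad(f\otimes g)^*w=(f,g)w,$$
$$r=\rho^*w,\qquad l=(\lambda^{-1})^*w,\qquad T[w]=\zeta_T^*w,\tag{5.6}$$
where the last equation is for any operation $T$ as in (c). In the symmetric case these follow from (5.1) and the unit equations of (X2). In the other cases they follow from (5.2), (5.3) and (5.5). Wherever the symbols are in use, (5.3), (S3) and their mirror images also give
$$w\triangleleft B=\alpha^*w,\qquad A\triangleright w=(\alpha^{-1})^*w.\tag{5.7}$$

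Thus $h\mapsto h^*w$ is a module map $H(A)\to S(A)$, and is a section of $e$. Its images are preserved by every $f^*$ with $f$ in $F$. We show by induction on $A$ that its image contains every generator.

The boundary elements are in the image by (5.6). The elements $\pi^*u$ are in it because $\Phi$ sends projections to lifted projections. Finally, (5.6) and (5.7) give
$$T[h_s^*w]=(\zeta_T\,T(h_s))^*w,\qquad (h^*w)\triangleleft B=(\alpha(h\otimes1))^*w,$$
and similarly for $\triangleright$. The section is therefore onto, and $e$ is bijective. ∎

## 6. Proof of Theorem B

Arrows of $F$ preserve the multiset of variables. Call a term *closed* if it has no variables.

For fixed $j$, make the poset $\{0<1\}$ an $n$-monoidal category by taking $(\otimes_i,I_i)=(\max,0)$ for $i\le j$ and $(\min,1)$ for $i>j$. Let $|A|$ be the value of $A$ when all variables are $0$. An arrow $A\to B$ forces $|A|\le|B|$. A closed term whose units all have index $>j$ has value $1$.

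We also need the following observation.

$(*)$ *If $C$ is closed and source-regular, and all its units have index $\ge i$, there is an arrow $I_i\to C$.*

For a unit, use $\kappa$ or the identity. For $C=C_1\otimes_hC_2$, induction gives arrows $I_i\to C_1$ and $I_h\to C_2$, and we tensor them.

We prove the theorem by induction on $B$, for all $A$ simultaneously.

Suppose $B=I_j$. We may assume $A$ is closed. If its outermost operation has index $>j$, then $|A|=1$ and there is no arrow. Otherwise apply Theorem 1(b) and induct on $A$. If $B$ is a variable, apply Theorem 1(c), induction on $A$, and the uniqueness of discards just proved.

Now let $B=B_1\otimes_jB_2$. Target-regularity gives $|B|=0$, so we may assume $|A|=0$. For source-regular $A$, define the *cuts* of $A$ inductively as the following elements of $H(A)$:

- $l_A$ and $r_A$, provided all units of $A$ have index $\ge j$;
- the elements $\pi^*u$, $T[u_s]$, $u\triangleleft A_2$ and $A_1\triangleright u$ of Theorem 2, formed from cuts.

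The cuts generate $H(A)$. If a cut has type $(P,Q)$, each unit in $P$ or $Q$ is either $I_j$ or a unit occurring in $A$. It follows inductively that $P$ and $Q$ are linear and source-regular. By the induction on $B$, each cut therefore generates at most one arrow $A\to B$.

Call cuts $c$ and $(f,g)c$ *adjacent* if there exist arrows in the directions opposite to $f$ and $g$. If either generates an arrow $A\to B$, then so does the other, and the two arrows are equal. Let $\approx$ be the equivalence relation generated by adjacency. It is preserved by the operations that form cuts.

The *left set* of a cut of type $(P,Q)$ is the set of variables of $P$. A cut generating an arrow $A\to B$ has the variables of $B_1$ as its left set. So it suffices to prove the following.

**Claim.** *If $|A|=0$, any two cuts of $A$ with the same left set are equivalent.*

We induct on $A$. A variable has two cuts, with different left sets. A unit of value $0$ has one cut. Let $A=A_1\otimes_iA_2$.

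*Case $i<j$.* Both factors have value $0$. Put $T=\otimes_i$. If $r_A$ is a cut, then $r_A=(1,\mu)T[r,r]$, and this is adjacent to $T[r,r]$ by $(*)$. The same holds for $l_A$. Now apply the claim in each factor.

*Case $i=j$.* Both factors have value $0$, and their boundary elements are cuts. We have $l_A=l\triangleleft A_2$ and $r_A=A_1\triangleright r$. Two cuts coming from the same factor are handled by induction. If $u\triangleleft A_2$ and $A_1\triangleright v$ have the same left set, it is the set of variables of $A_1$. Then $u\approx r$ and $v\approx l$, and the relation in Theorem 2(d) gives $r\triangleleft A_2\approx A_1\triangleright l$.

*Case $i>j$.* Closed subterms of $A$ have value $1$, so $A$ has a variable. If $A$ has no projection, its only cuts are $l_A$ and $r_A$, with different left sets. Otherwise one factor, say $A_2$, is closed. Then $|A_1|=0$, and by uniqueness of discards there is exactly one projection $\pi:A\to A_1$. By $(*)$ there is also an arrow $A_1\to A$. Hence $r_A\approx\pi^*r$ and $l_A\approx\pi^*l$, and the claim for $A_1$ finishes the proof. ∎

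## 7. Proof of Theorem C

Write $(\diamond,I)$ and $(\star,J)$ for the two monoidal structures. For a finite set $V$, let $\mathcal O(V)$ be the full subcategory of the free duoidal category on the terms containing each variable of $V$ exactly once and no others. Under substitution, these categories form the operad of duoidal categories.

We use the following results of [BFSV, Theorems 3.6 and 3.14]. The operad $\mathcal M$ of strict duoidal categories with a common strict unit is equivalent to the little squares operad. Each $\mathcal M(V)$ is a poset, whose elements are the unit-free words in $V$ modulo associativity. Say that "$x\star y$ in $C$" if deleting all other variables from $C$ leaves $x\star y$, and likewise for $\diamond$. Then $C\le C'$ exactly when, for all $x,y$:

- $x\star y$ in $C$ implies $x\star y$ in $C'$;
- $x\diamond y$ in $C$ excludes $y\diamond x$ in $C'$.

Deleting units gives an operad map $N:\mathcal O\to\mathcal M$. We prove that it is a homotopy equivalence for each $V$.

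Let $\mathcal P\subseteq\mathcal M(V)$ consist of the words $\tau=a_1\star\dots\star a_q$, with each $a_t$ a nonempty $\diamond$-word. These index the Fox–Neuwirth cells. For $a=x_1\diamond\dots\diamond x_k$, put
$$J\langle a\rangle=J\diamond x_1\diamond J\diamond\dots\diamond x_k\diamond J,$$
and put $J\langle\tau\rangle=J\langle a_1\rangle\star\dots\star J\langle a_q\rangle$. This padding is suggested by the normalization construction of Garner and López Franco [GL].

**Lemma 4.** *If $NA\le\tau$, there is exactly one arrow $A\to J\langle\tau\rangle$.*

*Proof.* By Theorem 1(b), each closed term has exactly one arrow to $J$. This is the case $q=0$.

Let $q=1$. Then $NA\le a_1$ means $NA=a_1$. For every $A$ with $NA$ a $\diamond$-word, define $\theta_A:A\to J\langle NA\rangle$ recursively, suppressing the constraints of $\diamond$:

- for closed $A$, take the unique arrow to $J$;
- for a variable, take $\kappa\diamond1\diamond\kappa$;
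- for $A\diamond B$, take $\theta_A\diamond\theta_B$ and multiply the two adjacent copies of $J$ by $\mu$;
- for $A\star B$, one factor is closed; project onto the other and apply its $\theta$.

We claim that $\theta_{A'}f=\theta_A$ for each $f:A\to A'$ between such terms. The arrows with this property are closed under composition and both products. They include the $\diamond$-constraints because $J$ is a monoid, and the $\star$-constraints by (3.1). They include $\delta,\mu,\kappa$ by uniqueness for closed terms. They include $\zeta$ by (3.2), since one of the two $\star$-factors of its target is closed. This proves the claim.

The unit laws of the monoid $J$ give $\theta_{J\langle a\rangle}=1$. So every arrow $A\to J\langle a\rangle$ equals $\theta_A$.

Now let $\tau=a_1\star\tau'$ with $q>1$, and take $j=2$. View the finite presentation of $H(A)$ as a graph $\Gamma(A)$, with generators as vertices and relations as edges. By Theorem 2:

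- $\Gamma(x)$ is two isolated vertices, and $\Gamma(I)$ and $\Gamma(J)$ are single vertices;
- $\Gamma(A\diamond B)$ is the cartesian product of $\Gamma(A)$ and $\Gamma(B)$;
- $\Gamma(A\star B)$ is their disjoint union, with one new edge from the component of $r_A$ to that of $l_B$.

Call a set $L$ of variables *initial* if $x\star y$ in $NA$ and $y\in L$ imply $x\in L$. By induction, the components of $\Gamma(A)$ correspond bijectively to the initial sets. Every generator or relation in the component of $L$ has a type $(P,Q)$ for which $NP$ and $NQ$ are the restrictions of $NA$ to $L$ and to its complement.

Since $NA\le\tau$, the variables of $a_1$ form an initial set. For generators and relations in its component, $F(P,J\langle a_1\rangle)\times F(Q,J\langle\tau'\rangle)$ is a singleton, by induction on $q$. In all other components this set is empty. So the quotient (2.2) is a singleton. ∎

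For $C\in\mathcal M(V)$, the poset $\mathcal P_{\ge C}$ is contractible. Indeed, an element $\tau\ge C$ is determined by its ordered partition of $V$, since $C$ dictates the order within each block. The partitions that occur are those placing $x$ in an earlier block than $y$ whenever $x\star y$ in $C$, and they are ordered by refinement. This is the face poset of the subdivision, by the hyperplanes $t_x=t_y$, of the nonempty open convex cone
$$\{t\in\mathbb R^V: t_x<t_y\text{ whenever }x\star y\text{ in }C\}.$$
Its nerve has the homotopy type of that cone.

By Quillen's Theorem A [Q], the inclusion $\iota:\mathcal P\to\mathcal M(V)$ is therefore a homotopy equivalence. Let $\mathcal E\subseteq\mathcal O(V)\times\mathcal P$ be the full subcategory of pairs $(A,\tau)$ with $NA\le\tau$.

The projection $\mathrm{pr}_1:\mathcal E\to\mathcal O(V)$ is a fibration with contractible fibres $\mathcal P_{\ge NA}$. The projection $\mathrm{pr}_2:\mathcal E\to\mathcal P$ is an opfibration whose fibres have terminal objects, by Lemma 4. Both are homotopy equivalences, by the same theorem of Quillen. Since $N\,\mathrm{pr}_1\le\iota\,\mathrm{pr}_2$, these two composites are homotopic. Hence $N$ is a homotopy equivalence. ∎
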